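\documentclass[11pt]{article}

\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\butnot}{\mathbin{{-}\mkern-6mu{<}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\AI}{\mathbf{A}(\mathbf{I})}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}{Example}
\newtheorem{Rmk}{Remark}

\title{A Short Proof of Codd's Theorem for Databases over Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

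\begin{document}

\maketitle

\begin{abstract}
Badia, Kolaitis, and Noguera extended Codd's Theorem to databases annotated in
a semiring with monus, once without and once with division and universal
quantification. We derive both versions from two short inductions. The first
translates algebra into calculus over all universes at once, so that domain
independence needs no argument of its own. The second translates calculus into
algebra relative to a given list of variables, so that the arguments of a
connective never have to be aligned. The proof allows zero divisors and uses
only three values of the difference operation. It also isolates a boundary
case: for queries of arity zero, division must be permitted between relations
of equal arity, since otherwise the theorem fails for bags.
\end{abstract}

\section{Introduction}

\noindent{\bf Background and Motivation}~
Codd~\cite{Codd} proved that relational algebra captures first-order querying.
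In its textbook form~\cite[Chapter~5]{AHV}, his theorem identifies three
classes of queries: those given by algebra expressions, those given by domain
independent formulas, and those given by arbitrary formulas evaluated over the
active domain.

Badia, Kolaitis, and Noguera~\cite{BKN} carried this result over to the
semiring-annotated relations of Green, Karvounarakis, and Tannen~\cite{GKT}.
They interpret difference by monus, as in~\cite{GP}, add a support operation,
and replace negation by a binary connective ``but not''. Their Theorem~1
treats the algebra without division and the calculus without universal
quantifiers, over zero-sum-free semirings with monus. Their Theorem~3 includes
these two constructs and assumes, in addition, that there are no zero
divisors. Their Theorem~2 shows that division adds expressive power on
bags.\footnote{All statements about~\cite{BKN}, including the numbering, refer
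to its arXiv version.}

We know of no other proof of the two equivalences. The one in~\cite{BKN} is
long for two reasons. From algebra to calculus, it maintains two assertions,
correctness over the active domain and domain independence, with the help of
two auxiliary propositions that have nine parts between them. The formula for
division escapes these closure properties, and its domain independence takes a
further analysis in three cases. From calculus to algebra, it translates each
subformula over its own free variables. At every binary connective, columns
must then be padded, permuted, or merged, and this is checked for a sample
pattern of variables.

\smallskip

\noindent{\bf Analysis of Choices}~
Both difficulties disappear if the induction hypotheses are chosen
differently. Our two inductions prove the same identity: the value of a
formula under an assignment $\alpha$ is the annotation that an expression
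gives to the tuple $\alpha(\x)$, where $\x$ is a list of variables.

From algebra to calculus, we prove the identity for \emph{every universe}.
This costs nothing extra, because elements outside the active domain contribute
$0$ to each sum and $1$ to each product in the translation. The algebraic side
does not mention the universe, so domain independence follows at once.

From calculus to algebra, we prove the identity for \emph{every list} $\x$
that contains the free variables. The two arguments of a connective are then
translated over the same columns, and a quantifier always removes the last
column. The pattern of variables matters only at the atoms, where a single
semijoin handles all patterns. The same semijoin handles conjunction.

These devices have classical sources. Reading a relation as a function of
assignments is the idea behind the cylindric embedding of Imieli\'nski and
Lipski~\cite{IL}. La\v{s}tovi\v{c}ka~\cite{Las} recently used that embedding
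to give short translations in the Boolean case, and he too obtains domain
independence from agreement with an expression in every structure. His
translation of domain independent formulas follows their free variables and
treats disjunction by De Morgan's laws, which are not available here.
Interpreting a formula relative to a list of variables is the ``formula in
context'' of categorical logic~\cite[Chapter~D1]{Joh}. From~\cite{BKN} we keep
the expression for the active domain, the translation of $\forall$ as division
by it, and the formula for division, from which we remove an auxiliary
sentence.

\smallskip

\noindent{\bf Contributions}~
We prove Theorems~1 and~3 of~\cite{BKN} together (Theorem~\ref{thm:codd}),
without appeal to any earlier result. The proof covers every zero-sum-free
commutative semiring and every difference operation with $0-0=0$, $1-0=1$, and
$1-1=0$. As a by-product, the inexpressibility of division on bags reduces to
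a single estimate (Theorem~\ref{thm:bags}).

One detail of the original statement has to be corrected. In~\cite{BKN}, the
dividend is required to have larger arity than the divisor, yet the
translation of a sentence $\forall y\,\psi(y)$ divides one unary relation by
another. We permit equal arities and prove the theorem for all queries. For
queries of positive arity, our proof also gives the theorem under the original
restriction. For arity zero, the restricted statement is false
(Theorem~\ref{thm:strict}).

\section{Semirings with Difference and Support}

A \emph{commutative semiring} $(K,+,\cdot,0,1)$ consists of two commutative
monoids $(K,+,0)$ and $(K,\cdot,1)$, with $0\neq1$, such that $\cdot$
distributes over $+$ and $a\cdot0=0$ for all $a$. It is \emph{zero-sum-free}
if a sum can be $0$ only when all its terms are $0$.

\begin{Def}[Semiring with difference and support]\label{def:K}
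A \emph{semiring with difference and support} is a structure
$\K=(K,+,\cdot,-,\s,0,1)$ in which $(K,+,\cdot,0,1)$ is a zero-sum-free
commutative semiring, $\s$ sends $0$ to $0$ and every other element to $1$,
and $-$ is a binary operation such that
\[
0-0=0,\qquad 1-0=1,\qquad 1-1=0 .
\]
\end{Def}

\begin{Exm}[Monus]
In a commutative semiring, write $a\preceq b$ if $a+c=b$ for some $c$. The
semiring has a \emph{monus} if $\preceq$ is a partial order and, for all $a$
and $b$, there is a least $c$ with $a\preceq b+c$; this element is $a-b$.
Since $0$ is the least element of $K$, we get $a-a=0$ and $a-0=a$. Moreover,
$a+b=0$ gives $0\preceq a\preceq0$, so $a=0$, and likewise $b=0$. Hence
Definition~\ref{def:K} includes all semirings to which Theorems~1 and~3
of~\cite{BKN} apply. One of them is the \emph{bag} semiring $\mathbb{N}$ of
natural numbers, where $a-b$ is truncated subtraction. The definition also
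includes the \L ukasiewicz semiring, which has a monus and has zero divisors.
\end{Exm}

\begin{Exm}
Every zero-sum-free commutative semiring, with or without a monus, carries a
difference: let $a-b$ be $a$ if $b=0$, and $0$ otherwise (compare
\cite[Section~5]{ADT}).
\end{Exm}

\section{Codd's Theorem with and without Division}

Fix a semiring $\K$ with difference and support, a countably infinite set $D$,
and a finite schema of relation symbols of positive arity. Apart from the
arities allowed in a division, the two languages below are those
of~\cite{BKN}.

\subsection{Annotated Relations and Relational Algebra}

An $n$-ary \emph{$\K$-relation}, $n\geq0$, is a function $D^n\to K$ that is
nonzero on finitely many tuples. A \emph{database} $\I$ assigns to each symbol
$R$ a $\K$-relation $R^\I$ of the same arity. Its \emph{active domain}
$\adom(\I)$ consists of the entries of the tuples on which some $R^\I$ is
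nonzero. As in~\cite{BKN}, only databases with $\adom(\I)\neq\emptyset$ are
considered. An $n$-ary \emph{query} $q$ assigns to each database $\I$ an
$n$-ary $\K$-relation $q^\I$ that vanishes outside $\adom(\I)^n$.

For a sequence $\mathbf{t}=(t_1,\dots,t_n)$ and indices $v=(i_1,\dots,i_k)$
from $\{1,\dots,n\}$, put $\mathbf{t}[v]=(t_{i_1},\dots,t_{i_k})$. A
\emph{selection condition} $\theta$ is built with $\wedge$ and $\vee$ from
comparisons $\#i=\#j$ and $\#i\neq\#j$ between columns. We let $P_\theta(\ta)$
be $1$ if the tuple $\ta$ satisfies $\theta$, and $0$ otherwise.

\begin{Def}[Relational algebra]\label{def:ra}
The expressions of $\mathcal{RA}$ are built from the relation symbols by the
following operations on $\K$-relations:
\begin{align*}
(F\cup G)(\ta)&=F(\ta)+G(\ta), &
(F\times G)(\ta,\tb)&=F(\ta)\cdot G(\tb),\\
(F\setminus G)(\ta)&=F(\ta)-G(\ta), &
(\sigma_\theta F)(\ta)&=F(\ta)\cdot P_\theta(\ta),\\
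(\supp\,F)(\ta)&=\s(F(\ta)), &
(\pi_vF)(\ta)&=\textstyle\sum_{\tc\,:\,\tc[v]=\ta}F(\tc),
\end{align*}
\[
(F\div G)(\ta)=\s\Big(\sum_{\tb}F(\ta,\tb)\Big)\cdot
\prod_{\tb\,:\,G(\tb)\neq0}F(\ta,\tb).
\]
In $\cup$ and $\setminus$, the two arities are equal. In $\pi_v$, the indices
are distinct and $v$ may be empty. In $\div$, the arity of $F$ is at least
that of $G$. Empty sums are $0$ and empty products are $1$. The value of an
expression $E$ on $\I$ is written $E^\I$.

The expressions without $\div$ form $\mathcal{BRA}$. An expression is
\emph{strict} if each division in it has a result of positive arity; these are
the expressions admitted in~\cite{BKN}.
\end{Def}

\begin{Pro}\label{pro:zero}
If $E$ has arity $n$, then $E^\I$ vanishes outside $\adom(\I)^n$.
\end{Pro}

\begin{proof}
We use induction on $E$, the claim being true for relation symbols by
definition. Take a tuple with an entry outside $\adom(\I)$. A union,
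difference, or support is $0$ at this tuple because $0+0=0-0=\s(0)=0$. A
product or selection has a factor equal to $0$. In a projection or division,
every term of the sum is $0$.
\end{proof}

Consequently, when expressions are evaluated on $\I$, the sums in
Definition~\ref{def:ra} may be restricted to tuples over any set that contains
$\adom(\I)$.

\subsection{Relational Calculus}

A \emph{universe} for $\I$ is a finite set $B$ with
$\adom(\I)\subseteq B\subseteq D$. It determines a \emph{structure}
$\B=(B,\I)$, and we put $\AI=(\adom(\I),\I)$. An \emph{assignment} $\alpha$ on
$\B$ maps the variables to $B$, and $\alpha[y/b]$ is $\alpha$ with the value
of $y$ reset to $b$. By a \emph{list} we mean a finite, possibly empty,
sequence of distinct variables. Assignments and quantifiers extend to lists in
the usual way.

\begin{Def}[Relational calculus]
The formulas of $\mathcal{RC}$ are built from equalities and relational atoms
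with the connectives $\wedge$, $\vee$, $\butnot$ (``but not''), and $\nabla$,
and by quantifying free variables with $\exists$ and $\forall$. The formulas
without $\forall$ form $\mathcal{BRC}$. The value $\|\varphi\|(\B,\alpha)\in K$
is defined as follows.
\begin{itemize}
\item The value of $y=z$ is $1$ if $\alpha(y)=\alpha(z)$, and $0$ otherwise.
The value of $R(y_1,\dots,y_k)$ is $R^\I(\alpha(y_1),\dots,\alpha(y_k))$.
\item The connectives $\wedge$, $\vee$, $\butnot$, $\nabla$ are interpreted by
$\cdot$, $+$, $-$, $\s$, respectively.
\item $\|\exists y\,\psi\|(\B,\alpha)=\sum_{b\in B}\|\psi\|(\B,\alpha[y/b])$
and $\|\forall y\,\psi\|(\B,\alpha)=\prod_{b\in B}\|\psi\|(\B,\alpha[y/b])$.
\end{itemize}
\end{Def}

We write $\varphi(\x)$ for a formula together with a list
$\x=(x_1,\dots,x_n)$ of exactly its free variables. Its value depends on
$\alpha$ only through $\alpha(\x)$, and $\alpha(\x)$ ranges over all of $B^n$.
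So we may define a $\K$-relation $\varphi^\B$ by
$\varphi^\B(\alpha(\x))=\|\varphi\|(\B,\alpha)$ on $B^n$ and by $0$ elsewhere.
The formula is \emph{domain independent} if $\varphi^\B=\varphi^{\AI}$ for
every database $\I$ and every universe $B$ for $\I$.

\subsection{From Algebra to Calculus and Back}

Both translations establish the following relation between an expression $E$,
a formula $\varphi$, and a list $\x$:
\begin{equation}\label{eq:main}
E^\I(\alpha(\x))=\|\varphi\|(\B,\alpha)
\qquad\text{for every assignment $\alpha$ on $\B$.}\tag{$*$}
\end{equation}

\begin{Pro}\label{pro:to-calculus}
For every $n$-ary expression $E$ and every list $\x$ of length $n$, there is a
formula $\varphi_E(\x)$ that satisfies \eqref{eq:main} for every database $\I$
and every universe $B$ for $\I$. If $E$ is in $\mathcal{BRA}$, then
$\varphi_E$ is in $\mathcal{BRC}$.
\end{Pro}

\begin{proof}
We define $\varphi_E(\x)$ by recursion on $E$, for all lists at once.
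\[
\begin{array}{ll}
\toprule
E & \varphi_E(\x)\\
\midrule
R & R(\x)\\
F\cup G & \varphi_F(\x)\vee\varphi_G(\x)\\
F\setminus G & \varphi_F(\x)\butnot\varphi_G(\x)\\
\supp\,F & \nabla\varphi_F(\x)\\
F\times G & \varphi_F(\x')\wedge\varphi_G(\x''),
  \quad\text{where }\x=(\x',\x'')\\
\sigma_\theta F & \varphi_F(\x)\wedge\theta^*\\
\pi_vF & \exists\y\,\varphi_F(\z)\\
F\div G & \gamma\wedge\forall\y\,
  \big((\gamma\butnot\nabla\varphi_G(\y))\vee
       (\nabla\varphi_G(\y)\wedge\varphi_F(\x,\y))\big)\\
\bottomrule
\end{array}
\]
The remaining notation is specified below. In each row the free variables are
exactly those of $\x$, and $\forall$ is introduced only in the last row. Fix
$\I$, $B$, and $\alpha$, and put $\ta=\alpha(\x)$. The first row satisfies
\eqref{eq:main} by definition. In the next four rows, the two sides apply the
same operation of $\K$ to values that agree by induction.

\emph{Selection.} To obtain $\theta^*$ from $\theta$, replace $\#i=\#j$ by
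$x_i=x_j$, replace $\#i\neq\#j$ by $(x_i=x_i)\butnot(x_i=x_j)$, and put
$\nabla$ in front of each disjunction. Since $1-0=1$, $1-1=0$, and
$\s(1+1)=1$, the translation of each subcondition has value $1$ if $\ta$
satisfies it, and $0$ otherwise. Thus $\theta^*$ has value $P_\theta(\ta)$.

\emph{Projection.} Here $\z$ is a list with $\z[v]=\x$ whose length is the
arity of $F$, and $\y$ lists the variables of $\z$ that are not in $\x$. As
the values of $\y$ range over $B$, the value of $\z$ runs once through each
tuple $\tc$ over $B$ with $\tc[v]=\ta$. The formula is therefore the sum of
$F^\I(\tc)$ over these tuples, which is $(\pi_vF)^\I(\ta)$ by
Proposition~\ref{pro:zero}.

\emph{Division.} Here $\y$ is a list disjoint from $\x$ whose length is the
arity of $G$, and $\gamma$ is $\nabla\exists\y\,\varphi_F(\x,\y)$. By
Proposition~\ref{pro:zero}, the value of $\gamma$ is
$\s(\sum_\tb F^\I(\ta,\tb))$, whatever is assigned to $\y$. If this is $0$,
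both sides of \eqref{eq:main} are $0$. If it is $1$, the formula is the
product, over all tuples $\tb$ over $B$, of
\[
\big(1-\s(G^\I(\tb))\big)+\s(G^\I(\tb))\cdot F^\I(\ta,\tb)=
\begin{cases}
F^\I(\ta,\tb)&\text{if }G^\I(\tb)\neq0,\\
1&\text{otherwise.}
\end{cases}
\]
By Proposition~\ref{pro:zero}, every $\tb$ with $G^\I(\tb)\neq0$ is a tuple
over $B$. Hence the product is $(F\div G)^\I(\ta)$.
\end{proof}

The converse uses two $\mathcal{BRA}$-expressions. The first is
\[
U=\supp\Big(\bigcup_{R,\,j}\pi_jR\Big),
\]
where $R$ ranges over the schema and $j$ over the columns of $R$. Since $\K$
is zero-sum-free, $U^\I$ is $1$ on $\adom(\I)$ and $0$ elsewhere. We write
$U^n$ for the product of $n\geq1$ copies of $U$.

The second is a semijoin. Let $F$ be $n$-ary, let $G$ be $k$-ary, and let
$v=(i_1,\dots,i_k)$ be a sequence from $\{1,\dots,n\}$, with repetitions
allowed. Put
\[
F\ltimes_vG=\pi_{1,\dots,n}\,\sigma_\theta(F\times G),
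\qquad\text{where $\theta$ is }\ \bigwedge_{j=1}^k\ \#(n+j)=\#i_j ,
\]
omitting the selection if $k=0$. The selection retains only the extension
$(\ta,\ta[v])$ of a tuple $\ta$, so
\begin{equation}\label{eq:semijoin}
(F\ltimes_vG)^\I(\ta)=F^\I(\ta)\cdot G^\I(\ta[v]).
\end{equation}

\begin{Pro}\label{pro:to-algebra}
For every formula $\varphi$ and every list $\x=(x_1,\dots,x_n)$ that contains
its free variables, there is an $n$-ary expression $E_{\varphi,\x}$ that
satisfies \eqref{eq:main} with $\B=\AI$, for every database $\I$. It is in
$\mathcal{BRA}$ if $\varphi$ is in $\mathcal{BRC}$, and it is strict if
$n\geq1$.
\end{Pro}

\begin{proof}
We define $E_{\varphi,\x}$ by recursion on the size of $\varphi$, for all
lists at once. In the last two rows, we first rename the bound variable $y$,
if necessary, so that it does not occur in $\x$.
\[
\begin{array}{ll}
\toprule
\varphi & E_{\varphi,\x}\\
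\midrule
x_i=x_j & \sigma_{\#i=\#j}\,U^n\\
R(\x[v]) & U^n\ltimes_vR\\
\psi\wedge\chi & E_{\psi,\x}\ltimes_{(1,\dots,n)}E_{\chi,\x}\\
\psi\vee\chi & E_{\psi,\x}\cup E_{\chi,\x}\\
\psi\butnot\chi & E_{\psi,\x}\setminus E_{\chi,\x}\\
\nabla\psi & \supp\,E_{\psi,\x}\\
\exists y\,\psi & \pi_{1,\dots,n}\,E_{\psi,(\x,y)}\\
\forall y\,\psi & E_{\psi,(\x,y)}\div U\\
\bottomrule
\end{array}
\]
An atom has a free variable, so $n\geq1$ in the first two rows. Division
arises only from $\forall$. The list never becomes shorter during the
recursion, so each division has a result of arity at least $n$.

Fix $\I$ and $\alpha$, and put $A=\adom(\I)$ and $\ta=\alpha(\x)\in A^n$. The
first two rows satisfy \eqref{eq:main} by \eqref{eq:semijoin} and because
$U^n$ is $1$ at $\ta$. In the next four rows, the two sides apply the same
operation of $\K$ to values that agree by induction; for $\wedge$, this is
\eqref{eq:semijoin} again.

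For the quantifiers, let $f(b)=E_{\psi,(\x,y)}^\I(\ta,b)$. By induction,
$f(b)=\|\psi\|(\AI,\alpha[y/b])$ for $b\in A$, and by
Proposition~\ref{pro:zero}, $f(b)=0$ for $b\notin A$. At $\ta$, the last two
expressions therefore have the values
\[
\sum_{b\in A}f(b)\qquad\text{and}\qquad
\s\Big(\sum_{b\in A}f(b)\Big)\cdot\prod_{b\in A}f(b).
\]
The first is the value of $\exists y\,\psi$. In the second, the factor
$\s(\cdots)$ can be deleted: if it is not $1$, then every $f(b)$ is $0$ by
zero-sum-freeness, and the product over the nonempty set $A$ is already $0$.
What remains is the value of $\forall y\,\psi$.
\end{proof}

\begin{Thm}\label{thm:codd}
Let $\K$ be a semiring with difference and support, and let
$(\mathcal{A},\mathcal{C})$ be either $(\mathcal{BRA},\mathcal{BRC})$ or
$(\mathcal{RA},\mathcal{RC})$. For a query $q$ of arity $n\geq0$, the
following are equivalent:
\begin{enumerate}
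\item Some $\mathcal{A}$-expression $E$ satisfies $q^\I=E^\I$ for all $\I$.
\item Some domain independent $\mathcal{C}$-formula $\varphi(\x)$ satisfies
$q^\I=\varphi^{\AI}$ for all $\I$.
\item Some $\mathcal{C}$-formula $\varphi(\x)$ satisfies $q^\I=\varphi^{\AI}$
for all $\I$.
\end{enumerate}
If $n\geq1$, the expression in (1) can be chosen to be strict.
\end{Thm}

\begin{proof}
If $\x$ lists exactly the free variables of $\varphi$, then \eqref{eq:main}
says that $E^\I=\varphi^\B$. Indeed, it states that the two relations agree on
$B^n$, and both vanish elsewhere, the first by Proposition~\ref{pro:zero}.

$(1)\Rightarrow(2)$: Proposition~\ref{pro:to-calculus} gives
$\varphi_E^\B=E^\I=\varphi_E^{\AI}$ for every universe $B$ for $\I$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$: Proposition~\ref{pro:to-algebra} gives
$E_{\varphi,\x}^\I=\varphi^{\AI}$, and $E_{\varphi,\x}$ is strict if $n\geq1$.
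\end{proof}

\begin{Exm}
Over the list $(x)$, the formula $R(x)\vee\forall y\,S(y)$ becomes
\[
(U\ltimes_1R)\ \cup\ \big((U^2\ltimes_2S)\div U\big).
\]
The sentence $\forall y\,S(y)$ carries the column of $x$ along. As a result,
the union needs no padding and the division is strict.
\end{Exm}

\section{Division on Bag Databases}

This section is not needed for Theorem~\ref{thm:codd}. It shows that the two
cases of that theorem differ, and that its last sentence does not extend to
$n=0$. Throughout, $\K$ is the bag semiring $\mathbb{N}$.

The first result is Theorem~2 of~\cite{BKN}. The comparison of polynomial with
exponential growth is theirs. Making it in the calculus removes the need to
estimate the sizes of supports.

\begin{Thm}\label{thm:bags}
Let $R$ be binary and $S$ unary. Over $\mathbb{N}$, no
$\mathcal{BRA}$-expression defines $R\div S$.
\end{Thm}

\begin{proof}
Take $A\subseteq D$ with $m\geq2$ elements. Let $R^\I$ be $2$ on $A^2$ and
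$S^\I$ be $1$ on $A$, both being $0$ elsewhere. Then $(R\div S)^\I$ is $2^m$
on $A$. On the other hand, a $\mathcal{BRC}$-formula with $k$ atoms,
connectives, and quantifiers in total has all its values in $\AI$ bounded by
$m^k$. Indeed, atoms are at most $m$; the sum and the product of $m^i$ and
$m^j$ are at most $m^{i+j}$ for $i,j\geq1$; the value of $\psi\butnot\chi$ or
$\nabla\psi$ is at most that of $\psi$; and $\exists$ adds up $m$ terms. Since
$m^k<2^m$ for large $m$, no such formula defines $R\div S$. Now apply
Theorem~\ref{thm:codd}.
\end{proof}

\begin{Thm}\label{thm:strict}
Let the schema consist of one unary symbol $R$. Over $\mathbb{N}$, no strict
expression defines the query $\I\mapsto(\forall y\,R(y))^{\AI}$.
\end{Thm}

\begin{proof}
For $m\geq1$ and a prime $p$, let $R^\I$ be $m$ on a $p$-element set $A$ and
$0$ elsewhere. The query has value $m^p$, which is congruent to $m$ modulo $p$
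by Fermat's little theorem.

We claim that for each strict expression $E$ of arity $0$ there is a constant
$c$, independent of $m$ and $p$, such that $E^\I$ is congruent modulo $p$ to
an integer in $[-c,c]$. We use induction on $E$, which is neither a relation
symbol nor a division.
\begin{itemize}
\item Suppose that $E$ is the empty projection of an expression $F$ of
positive arity. Every permutation of $A$ preserves $\I$, and hence $F^\I$,
because the operations commute with renaming the elements of $D$. If we group
the terms of $\sum_\ta F^\I(\ta)$ by the first entry of $\ta$, we obtain $p$
equal sums. So $c=0$ works.
\item If $E$ is a support, then $c=1$ works.
\item Otherwise, the arguments of $E$ have arity $0$. The value $E^\I$ is then
$0$, the value of an argument, or the sum, product, or integer difference of
the values of two arguments. If $c'$ works for the arguments, then
$c=(c'+1)^2$ works for $E$.
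\end{itemize}
Now choose $m=c+1$ and $p>2c+1$. For every integer $r\in[-c,c]$ we have
$0<m-r<p$, so $E^\I\not\equiv m\pmod p$. Thus $E^\I\neq m^p$.
\end{proof}

\begin{Rmk}
The bag semiring satisfies the hypotheses of Theorem~3 of~\cite{BKN}, so that
theorem needs division between equal arities when $n=0$. With it, the query
above is simply $R\div R$. Vaverka and Vychodil~\cite{VV}, who study division
over residuated lattices, likewise stress the divisions that involve nullary
relations.

If $1+1=1$ in $\K$, as in the Boolean, fuzzy, and tropical semirings, then
strict expressions do suffice for $n=0$. Apply
Proposition~\ref{pro:to-algebra} to the sentence with a list of length one,
and take the empty projection. This adds up a positive number of copies of the
value of the sentence, which leaves that value unchanged.
\end{Rmk}

\section{Concluding Remarks}

Codd's Theorem over semirings rests on the identity \eqref{eq:main}, proved
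for all universes in one direction and for all lists of variables in the
other. Badia, Kolaitis, and Noguera asked whether the theorem survives other
choices of difference and negation. Theorem~\ref{thm:codd} gives a positive
answer for every pointwise difference that satisfies the three equations of
Definition~\ref{def:K}, provided that the same operation interprets
$\butnot$. Two questions are left open here.
\begin{itemize}
\item For which semirings do strict expressions define all sentences of
$\mathcal{RC}$? This holds when addition is idempotent and fails for bags.
\item What replaces Theorem~\ref{thm:codd} when nonzero annotations can add up
to zero? Our proof excludes such cancellation for selection conditions, for
the expression $U$, and for the universal quantifier.
\end{itemize}

\end{document}
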